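\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

\title{\textsc{Rational cycles, pure symbols and Hermitian forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a cycle with rational coefficients on a smooth projective variety, we prove that the fields over which it becomes $2$-integral, up to numerical equivalence, are exactly those which kill one pure symbol defined over a rational function field. At an arbitrary prime, the symbol is replaced by one projective scheme. The proof realises the ideal of intersection numbers of a cycle as the index of a generic zero locus, over all field extensions at once. As a consequence, the $J$-invariant and the motivic decompositions attached to a quadratic or hermitian form are determined, over every field extension, by the vanishing of finitely many pure symbols.
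\end{abstract}

\section{Introduction}

Many invariants of quadratic and hermitian forms record which algebraic cycles on a projective homogeneous variety are defined over the ground field. The simplest case is that of the class of a point, whose rationality means isotropy. Cycles of positive dimension carry finer information, such as the \textit{$J$-invariant} of \cite{V1} and the decomposition type of the motive. The subtle characteristic classes of \cite{SV}, and their unitary counterparts in \cite{T}, give a cohomological approach to information of this kind.

Isotropy is much easier to follow under field extensions than the rationality of a general cycle. A rational point is a solution of a fixed system of equations, whereas a cycle class may be represented by subvarieties of arbitrarily large degree. Isotropy also admits a cohomological test. Combining results of Colliot-Th\'el\`ene and Levine (\cite{CL}) and of Hoffmann and Izhboldin (\cite{HI}), Vishik showed in \cite{V4} that the existence of a zero-cycle of odd degree on a projective variety is controlled by a pure symbol over a purely transcendental extension of the base field. Through his work \cite{V2,V3} on isotropic Chow groups, isotropy in turn governs numerical equivalence modulo a prime. Numerical equivalence modulo $2$ does not describe the invariants above, since on a variety with no zero-cycle of odd degree all intersection numbers are even.

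In this work we will show that the rationality of an arbitrary cycle is an isotropy condition as well. Let $X$ be a smooth projective variety over a field $k$, let $p$ be a prime and let $z \in \CH^c(X) \otimes \Q$. Given a field extension $K/k$, we say that $z$ is \textit{$K$-rational} if $z_K$ is numerically equivalent to an element of $\CH^c(X_K) \otimes \Zp$. For projective homogeneous varieties this is the usual notion of a rational cycle, localised at $p$.

\begin{thm}\label{intro}
There is a projective scheme $S$ over a rational function field $k(t)=k(t_1,\dots,t_r)$ such that, for every field extension $K/k$,
$$z \text{ is $K$-rational} \iff S_{K(t)} \text{ has a zero-cycle of degree prime to } p.$$
If $p=2$ and the characteristic of $k$ is not $2$, then, after enlarging $r$, there is a pure symbol $\sigma \in K^M_*(k(t))/2$ such that, for every field extension $K/k$,
$$z \text{ is $K$-rational} \iff \sigma_{K(t)}=0.$$
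\end{thm}

The point is that $S$ and $\sigma$ do not depend on $K$. The idea of computing the index of a generic representative of a cycle from intersection numbers is due to Vishik (\cite{V2,V3}). What we add is that it is enough to represent a highly divisible multiple of the cycle. Such a multiple is $p$-adically close to a Segre class of a globally generated bundle, which gives one representative valid over all fields. The extra divisibility is then removed by the classical device of passing to Hilbert schemes of points. The last step, from schemes to symbols, is the theorem of \cite{V4}.

We should say where this falls short. One would like to have $S$ over $k$ itself, with no auxiliary variables. Applied to the powers of the fundamental ideal, this would give $2$-generic splitting varieties for arbitrary classes in mod $2$ Galois cohomology, a problem closely tied to the boundedness of Pfister numbers and symbol lengths (\cite[Section 4]{BRV}, \cite[Section 2]{BG}). We have not been able to remove the variables, and we do not settle those questions.

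The text is organised as follows. Section $2$ fixes conventions. In section $3$ we construct the generic zero loci and compute their index. The first half of Theorem \ref{intro} is proved in section $4$, and the second half in section $5$, together with a converse. Section $6$ contains the applications to quadratic and hermitian forms.

\section{Notation}

We fix a field $k$ and a prime $p$, and we write $v$ for the $p$-adic valuation, with $v(0)=\infty$. From section $5$ on, $p=2$ and the characteristic of $k$ is not $2$. Smooth projective varieties are assumed to be equidimensional, but not connected. The letter $t$ stands for a finite set of variables, whose number may change from line to line.

The \textit{index} $\ind(S)$ of a projective scheme $S$ over a field $F$ is the non-negative generator of the image of $\deg:\CH_0(S) \rightarrow \Z$. We call $S$ \textit{$p$-isotropic} if its index is prime to $p$. By homotopy invariance and localisation, $\CH_*(S) \rightarrow \CH_*(S_{F(t)})$ is surjective. In particular, adjoining variables does not change the index.

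Every field $F$ has a \textit{$p$-special closure} $F'$. This is a union of finite extensions of $F$ of degree prime to $p$, such that all finite extensions of $F'$ have $p$-power degree (\cite[Proposition 101.16]{EKM}). The scheme $S$ is $p$-isotropic if and only if $S(F') \neq \emptyset$.

Let $\mathcal{P}$ be a property of field extensions $K/k$. We say that $\mathcal{P}$ is \textit{controlled by a scheme} if there is a projective scheme $S$ over some $k(t)$ such that $K$ has $\mathcal{P}$ exactly when $S_{K(t)}$ is $p$-isotropic. Taking products and disjoint unions, we see that such properties are closed under finite conjunctions and disjunctions. We say that $\mathcal{P}$ is \textit{controlled by a symbol} if there is a pure symbol $\sigma \in K^M_*(k(t))/2$ such that $K$ has $\mathcal{P}$ exactly when $\sigma_{K(t)}=0$.

For $X$ smooth and projective, $N_c(X)$ denotes $\CH_c(X)$ modulo numerical equivalence. It is a free abelian group of finite rank (see \cite[Section 19.1]{F}). We will use the following standard facts.

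\begin{lem}\label{num}
Let $X$ be a smooth projective variety over $k$.\\
1) A numerically trivial cycle on $X$ remains so over every field extension.\\
2) If $k'/k$ is finite Galois with group $G$, then $N_c(X)_{\Q}=N_c(X_{k'})_{\Q}^G$.\\
3) There is a finite Galois extension $k'/k$ such that $N_c(X_{k'})_{\Q}=N_c(X_L)_{\Q}$ for every $L/k'$.
\end{lem}
\begin{proof}
For 1), it is enough to consider purely transcendental and finite extensions. The former create no new cycles, and for the latter one uses the projection formula. Part 2) follows by taking norms. For 3), choose $k'$ such that a basis of $N_c(X_{\bar{k}})_{\Q}$ is defined over it, which is possible because purely inseparable extensions do not change rational Chow groups. Over a larger algebraically closed field every cycle is algebraically equivalent to one of its specialisations, so no further classes appear.
\end{proof}

\section{Generic zero loci}

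We begin with the index of a generic complete intersection.

\begin{prop}\label{ci}
Let $P$ be a smooth projective variety over $k$ of dimension $n+c$, with $n,c \geq 0$. Let $\mathcal{L}$ be a globally generated line bundle on $P$ and put $\xi=c_1(\mathcal{L})$. Then, there is a closed subscheme $T \subset P_{k(t)}$ such that, for every $K/k$,
$$\ind(T_{K(t)})\Z=\{\deg(\xi^n x) \mid x \in \CH^c(P_K)\}.$$
\end{prop}
\begin{proof}
Let $W=H^0(P,\mathcal{L})$ and let $A$ be the affine space $W^{\oplus n}$, with function field $k(t)$. Denote by $\mathcal{T} \subset P \times A$ the zero scheme of the tautological section of $\mathcal{L}^{\oplus n}$. Since $W$ generates $\mathcal{L}$, the scheme $\mathcal{T}$ is a vector bundle over $P$. It has codimension $n$, so the section is regular.

Let $T$ be the generic fibre of $\mathcal{T} \rightarrow A$. It is empty or of pure dimension $c$. Both maps in
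$$\CH^c(P_K) \rightarrow \CH^c(\mathcal{T}_K) \rightarrow \CH_0(T_{K(t)})$$
are surjective, by homotopy invariance and by localisation respectively. Their composition sends $x$ to $i^*(x_{K(t)})$, where $i$ is the embedding of $T_{K(t)}$ in $P_{K(t)}$. The statement follows from $i_*i^*(x_{K(t)})=\xi^n x_{K(t)}$.
\end{proof}

We will apply this to projective bundles. Let $\mathcal{E}$ be a vector bundle of rank $\rho>0$ on a smooth projective variety $X$. Let $\pi:\PP(\mathcal{E}) \rightarrow X$ be the bundle of its rank one quotients and $\xi=c_1(\mathcal{O}(1))$. The Segre classes of $\mathcal{E}$ are $s_j(\mathcal{E})=\pi_*(\xi^{\rho-1+j})$. Their sum $s(\mathcal{E})=c(\mathcal{E}^{\vee})^{-1}$ extends to a homomorphism $s:K_0(X) \rightarrow 1+\CH^{>0}(X)$. By the splitting principle, in $\CH^*(X)_{\Q}$ we have
\begin{equation}\label{segre}
s(\eta)=\exp\Big(\sum_{j \geq 1}(j-1)!\,\ch_j(\eta)\Big). \tag{$*$}
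\end{equation}
We write $C$ for the image of $\CH^*(X) \otimes \Zp$ in $\CH^*(X)_{\Q}$.

\begin{prop}\label{bundle}
Let $y \in \CH^e(X)$ with $e \geq 1$, and let $N \geq 1$. Then, there exist an integer $m \geq 1$ and a globally generated vector bundle $\mathcal{E}$ on $X$, of constant positive rank, such that
$$s_e(\mathcal{E})-my \in mp^N C \qquad \text{and} \qquad s_j(\mathcal{E}) \in mp^N C \ \text{ for all } j>e.$$
\end{prop}
\begin{proof}
Put $d=\dim X$ and $w=v(d!)$. We will use twice that $v\big(\binom{p^l}{i}\big) \geq l-w$ for $1 \leq i \leq d$.

The Chern character is a rational isomorphism (\cite[Example 15.2.16]{F}), so there are $\eta_0 \in K_0(X)$ and an integer $a \geq 1$ with $\ch(\eta_0)=ay$. Set
$$\eta=p^{N+w}\eta_0, \qquad m=p^{N+w}(e-1)!\,a.$$
By \eqref{segre} we have $s(\eta)=\exp(my)$. Since $v(m^{i-1}/i!) \geq N$ for $2 \leq i \leq d$, it follows that
$$s(\eta) \equiv 1+my \pmod{mp^N C}.$$

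Now put $R=v(m)+N+w$. For any $\theta \in K_0(X)$, the binomial formula gives
$$s(p^R\theta)=s(\theta)^{p^R} \equiv 1 \pmod{mp^N C}.$$
Hence, it is enough to find a globally generated bundle whose class is congruent to $\eta$ modulo $p^RK_0(X)$ and modulo bundles which are trivial on each component of $X$.

Write $\eta=[V]-[V']$ for vector bundles $V$ and $V'$. Let $\mathcal{E}_0$ be obtained from $V \oplus V'^{\oplus (p^R-1)}$ by adding trivial bundles on the components of $X$, so as to make the rank constant and positive. Then, $\mathcal{E}_0$ satisfies the required congruence. Choose an ample line bundle $\mathcal{H}$ on $X$. As $([\mathcal{H}]-1)^{d+1}=0$, we have $[\mathcal{H}^{\otimes p^l}] \equiv 1$ modulo $p^RK_0(X)$ for $l \geq R+w$. Therefore, $\mathcal{E}=\mathcal{E}_0 \otimes \mathcal{H}^{\otimes p^l}$ satisfies the same congruence, and it is globally generated for $l$ large.
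\end{proof}

For $y \in \CH_c(X)$ and $K/k$, denote by $\delta_K(y)$ the non-negative generator of the ideal
$$\{\deg(x\,y_K) \mid x \in \CH^c(X_K)\} \subset \Z.$$
Clearly, $\delta_K(y)$ divides $\delta_k(y)$. We can now prove the main result of this section.

\begin{thm}\label{index}
Let $X$ be a smooth projective variety over $k$ and let $y \in \CH_c(X)$ be numerically non-trivial. Then, there exist an integer $j \geq 0$ and a projective scheme $T$ over some $k(t)$ such that, for every $K/k$,
$$v(\ind(T_{K(t)}))=j+v(\delta_K(y)).$$
\end{thm}
\begin{proof}
Replacing $X$ by $X \times \PP^1$ and $y$ by $y \times [0]$ does not change $\delta_K(y)$. So, we may assume that $y$ has codimension $e \geq 1$. Put $N=v(\delta_k(y))+1$, and take $m$ and $\mathcal{E}$ from Proposition \ref{bundle}. Let $\rho$ be the rank of $\mathcal{E}$.

The line bundle $\mathcal{O}(1)$ on $P=\PP(\mathcal{E})$ is globally generated, and $\dim P=n+c$ with $n=\rho-1+e$. Let $T$ be given by Proposition \ref{ci}. The group $\CH^c(P_K)$ is generated by the classes $\xi^i\pi^*x$ with $i \geq 0$ and $x \in \CH^{c-i}(X_K)$. Thus, $\ind(T_{K(t)})\Z$ is generated by the numbers
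$$\deg(\xi^{n+i}\pi^*x)=\deg(s_{e+i}(\mathcal{E})\,x).$$
For $i>0$ they lie in $mp^N\Zp$. For $i=0$ they are congruent to $m\deg(xy)$ modulo $mp^N\Zp$. Since $v(\delta_K(y))<N$, the smallest valuation among these numbers is $v(m)+v(\delta_K(y))$. We take $j=v(m)$.
\end{proof}

An upper bound for the valuation of the index is itself an isotropy condition.

\begin{lem}\label{hilb}
Let $T$ be a projective scheme over a field $F$, let $b \in \Z$, and put
$$S=\coprod_{0 \leq i \leq b}\Hilb^{p^i}(T).$$
Then, for every $L/F$, the scheme $S_L$ is $p$-isotropic if and only if $v(\ind(T_L)) \leq b$.
\end{lem}
\begin{proof}
A closed point of degree $n$ of $\Hilb^{p^i}(T_L)$ yields a zero-cycle of degree $np^i$ on $T_L$. This proves one implication. Conversely, suppose that $v(\ind(T_L)) \leq b$ and let $L'$ be a $p$-special closure of $L$. All closed points of $T_{L'}$ have $p$-power degree, so one of them has degree $p^i$ with $i \leq b$. It defines an $L'$-point of $S$.
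\end{proof}

\begin{cor}\label{delta}
For every $y \in \CH_c(X)$ and $a \in \Z$, the property $v(\delta_K(y)) \leq a$ is controlled by a scheme.
\end{cor}
\begin{proof}
If $y$ is numerically trivial, the property never holds, by Lemma \ref{num}, and we take the empty scheme. Otherwise, we apply Lemma \ref{hilb} to the scheme of Theorem \ref{index}, with $b=j+a$.
\end{proof}

\section{Rationality of cycles}

Throughout this section, $X$ is a smooth projective variety over $k$ and $z \in \CH^c(X)_{\Q}$. We first treat a weaker form of rationality, in which $z$ is tested only against cycles defined over the base field.

\begin{prop}\label{weak}
The following property $\mathcal{W}_k$ of an extension $K/k$ is controlled by a scheme: there exists $x \in \CH^c(X_K) \otimes \Zp$ such that $\deg(xy)=\deg(zy)$ for all $y \in \CH_c(X)$.
\end{prop}
\begin{proof}
Put $M=\Hom(N_c(X),\Zp)$. By Lemma \ref{num}, the intersection pairing defines a map $\CH^c(X_K) \otimes \Zp \rightarrow M$. Denote its image by $\Lambda_K$. We have $\Lambda_k \subset \Lambda_K \subset M$, and $\Lambda_k$ has finite index in $M$ by the definition of numerical equivalence. Regarding $z$ as a linear form on $N_c(X)$, the property $\mathcal{W}_k$ reads $z \in \Lambda_K$. We may assume that $z \in M$, since otherwise it never holds.

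There are finitely many submodules $\Lambda$ with $\Lambda_k \subset \Lambda \subset M$ and $z \notin \Lambda$. For each of them, choose a basis $(e_i)$ of $M$ such that $\Lambda=\bigoplus_i p^{a_i}\Zp\, e_i$. For some $i$, the $i$th coordinate of $z$ has valuation less than $a_i$. Up to a unit, this coordinate is evaluation at a cycle $y_{\Lambda} \in \CH_c(X)$. Thus,
$$v(z(y_{\Lambda}))<v(x(y_{\Lambda})) \quad \text{for all } x \in \Lambda.$$

We claim that $z \in \Lambda_K$ if and only if
$$v(\delta_K(y_{\Lambda})) \leq v(z(y_{\Lambda}))$$
for all these $\Lambda$. The inequalities are clearly necessary. If $z \notin \Lambda_K$, then the inequality fails for $\Lambda=\Lambda_K$. This proves the claim, and we conclude by Corollary \ref{delta}.
\end{proof}

In order to account for cycles on which the Galois group acts non-trivially, we need Weil restrictions.

\begin{lem}\label{weil}
Let $L=\prod_i L_i$ be a finite \'etale algebra over a field $F$ and let $S$ be a projective $L$-scheme. Then, $R_{L/F}(S)$ is $p$-isotropic if and only if $S_{L_i}$ is $p$-isotropic over $L_i$ for all $i$.
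\end{lem}
\begin{proof}
A closed point of $R_{L/F}(S)$ with residue field $F_1$ gives an $(L_i \otimes_F F_1)$-point of $S_{L_i}$, hence a zero-cycle of degree $[F_1:F]$ on it. Conversely, let $F'$ be a $p$-special closure of $F$. Every factor of $L \otimes_F F'$ is a finite extension of $F'$, so all its finite extensions have $p$-power degree. If $S$ is $p$-isotropic over each $L_i$, it therefore has a rational point over each of these factors. Together, they give an $F'$-point of $R_{L/F}(S)$.
\end{proof}

We are now in a position to prove the first half of Theorem \ref{intro}.

\begin{thm}\label{main}
The property that $z$ is $K$-rational is controlled by a scheme.
\end{thm}
\begin{proof}
Take $k'/k$ as in 3) of Lemma \ref{num}. For each intermediate field $k \subset l \subset k'$, let $\mathcal{W}_l$ be the property of extensions of $l$ defined by $X_l$ and $z_l$ as in Proposition \ref{weak}. We claim that $z$ is $K$-rational if and only if, for every such $l$, all the factors of $K \otimes_k l$ have $\mathcal{W}_l$.

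If $z$ is $K$-rational, then it is rational over every extension of $K$, by 1) of Lemma \ref{num}, and so the condition holds. Conversely, embed $k'$ in an algebraic closure of $K$ and put $l=K \cap k'$. The extensions $Kk'/K$ and $k'/l$ have the same Galois group $H$. By 2) and 3) of Lemma \ref{num},
$$N_c(X_K)_{\Q}=N_c(X_{Kk'})_{\Q}^H=N_c(X_{k'})_{\Q}^H=N_c(X_l)_{\Q}.$$
The field $K$ is a factor of $K \otimes_k l$, so it has $\mathcal{W}_l$. This provides $x \in \CH^c(X_K) \otimes \Zp$ such that $x-z_K$ is orthogonal to $N_c(X_l)$. By the equality above, $x-z_K$ is numerically trivial, which proves the claim.

Let $S_l$ be a scheme over $l(t)$ controlling $\mathcal{W}_l$, where the variables are chosen to be the same for all $l$. By the claim and Lemma \ref{weil}, the rationality of $z$ is controlled by
$$\prod_{k \subset l \subset k'}R_{l(t)/k(t)}(S_l).$$
\end{proof}

\section{Pure symbols}

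From now on, $p=2$ and all fields have characteristic different from $2$. The next two propositions, due respectively to Colliot-Th\'el\`ene and Levine and to Hoffmann and Izhboldin, together give the theorem of Vishik quoted in the introduction. We include their proofs, since we need the resulting forms to be independent of the field extension.

\begin{prop}\label{CL}
\cite{CL} Let $S$ be a projective scheme over a field $F$. Then, there is a non-degenerate quadratic form $\varphi$ of dimension at least $2$ over some rational function field $F(u)$ such that, for every $L/F$, the form $\varphi_{L(u)}$ is isotropic if and only if $S_L$ is $2$-isotropic.
\end{prop}
\begin{proof}
The index depends only on the underlying reduced scheme. So, after a Veronese embedding, we may assume that $S \subset \PP^N$, with $N \geq 1$, is defined by non-zero quadratic forms $f_1,\dots,f_m$. Put $\varphi=\sum_i u_if_i$ and let $Q \subset \PP^N_{F(u)}$ be its quadric. It contains $S_{F(u)}$. Hence, if $S_L$ is $2$-isotropic, then $\varphi_{L(u)}$ is isotropic by Springer's theorem.

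Over $U=\PP^N \setminus S$, the hypersurface $\sum_i u_if_i=0$ of $\PP^N \times \mathbb{A}^m$ is a vector bundle. Therefore, the maps
$$\CH_1(\PP^N_L) \rightarrow \CH_1(U_L) \rightarrow \CH_0(Q_{L(u)} \setminus S_{L(u)})$$
are surjective. They send the class $\ell$ of a line to the restriction of $\ell \cdot Q \in \CH_0(Q_{L(u)})$, which has degree $2$. By localisation, $\CH_0(Q_{L(u)})$ is generated by $\ell \cdot Q$ and by cycles on $S_{L(u)}$. So, if $\varphi_{L(u)}$ is isotropic, then $S_L$ is $2$-isotropic.

Finally, if $\varphi$ is degenerate, then both conditions hold for every $L$, and we replace $\varphi$ by the hyperbolic plane.
\end{proof}

\begin{prop}\label{HI}
\cite{HI} Let $\varphi$ be a non-degenerate quadratic form over $F$ representing $1$. Then, there is a Pfister form $\pi$ over some rational function field $F(x)$ which contains $\varphi$ and such that, for every $L/F$, the form $\pi_{L(x)}$ is isotropic if and only if $\varphi_L$ is.
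\end{prop}
\begin{proof}
We argue by induction on the dimension, starting from $\varphi=\pi=\la 1 \ra$. Write $\varphi=\varphi_0 \perp \la a \ra$, and let $\pi_0=\varphi_0 \perp \psi$ be a Pfister form over $F(x_0)$ with the required property for $\varphi_0$. In new variables $x_1$ and $s$, put
$$f=\psi(x_1)-as^2, \qquad \pi=\pi_0 \otimes \la 1,-f \ra.$$
The form $\psi \perp \la -f \ra$ represents $a$, so $\pi$ contains $\varphi$. This gives one implication.

Suppose that $\pi$ is isotropic over $L(x_0,x_1,s)$. If $\pi_0$ is isotropic over $L(x_0)$, then $\varphi_0$ is isotropic over $L$ and we are done. Otherwise, $f$ is a quotient of two values of $\pi_0$, and so it is a value of $\pi_0$. By the Cassels--Pfister subform theorem (\cite[Theorem 17.12]{EKM}), $\psi \perp \la -a \ra$ is a subform of $\pi_0$ over $L(x_0)$. Witt cancellation shows that $\varphi_0$ represents $-a$ over this field. Hence, $\varphi$ is isotropic over $L(x_0)$, and therefore over $L$.
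\end{proof}

Recall that a Pfister form is isotropic if and only if its symbol vanishes in Milnor K-theory modulo $2$. We obtain the second half of Theorem \ref{intro}.

\begin{thm}\label{symbol}
Every property controlled by a scheme is controlled by a symbol. In particular, this holds for the $K$-rationality of any $z \in \CH^c(X)_{\Q}$, and for the conditions $v(\delta_K(y)) \leq a$.
\end{thm}
\begin{proof}
Apply Proposition \ref{CL} with $F=k(t)$, scale the resulting form so that it represents $1$, and apply Proposition \ref{HI}. The last statement follows from Theorem \ref{main} and Corollary \ref{delta}.
\end{proof}

In characteristic zero the converse is also true, so that conditions on cycles and conditions on symbols describe the same classes of fields.

\begin{prop}
Suppose that $k$ has characteristic zero. Then, every property controlled by a symbol is of the form $v(\delta_K(y))=0$, for some cycle $y$ on a smooth projective variety over $k$.
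\end{prop}
\begin{proof}
After multiplying the symbol by a new variable, we may assume that it has positive degree. Let $Q$ be its Pfister quadric over $k(t_1,\dots,t_r)$. By resolution of singularities, $Q$ is the generic fibre of a morphism $X \rightarrow \PP^r$ with $X$ smooth and projective. Let $y$ be the pull-back of the class of a rational point. The restriction $\CH^{\dim Q}(X_K) \rightarrow \CH_0(Q_{K(t)})$ is surjective, and sends $x$ to a cycle of degree $\deg(xy)$. Hence, $\delta_K(y)=\ind(Q_{K(t)})$, and we conclude by Springer's theorem.
\end{proof}

Following \cite{V2}, a field is called \textit{flexible} if it is purely transcendental of countably infinite degree over a subfield. Over such a field, a cycle which is not rational is obstructed by a symbol defined over the field itself.

\begin{cor}
Let $k$ be flexible and let $z \in \CH^c(X)_{\Q}$ be a cycle which is not $k$-rational. Then, there is an anisotropic Pfister form over $k$ which splits over every extension $K/k$ such that $z$ is $K$-rational.
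\end{cor}
\begin{proof}
We may write $k=k_0(a_1,a_2,\dots)$, where the $a_i$ are algebraically independent over $k_0$ and both $X$ and $z$ are defined over $k_0$. Let $\pi(t)$ be the Pfister form over $k_0(t_1,\dots,t_r)$ given by Theorem \ref{symbol}. It is anisotropic, because $z$ is not $k_0$-rational. So, $\pi(a_1,\dots,a_r)$ is anisotropic over $k$. If $z$ is $K$-rational, then $\pi(t)$ is hyperbolic over $K(t)$. Its slots are regular and non-zero at the point $(a_1,\dots,a_r) \in K^r$, so the specialisation $\pi(a_1,\dots,a_r)_K$ is hyperbolic too.
\end{proof}

\section{Applications to Hermitian forms}

Let $X$ be a projective homogeneous variety over $k$ and put $\overline{X}=X_{k_{sep}}$. The group $\CH^*(\overline{X})$ is free of finite rank, it does not change under further field extensions, and its intersection pairing is perfect. The absolute Galois group of $k$ acts on it through a finite group $G$. For $K/k$, we denote by
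$$\overline{\CH}(X_K) \subset \CH^*(\overline{X}) \otimes \Z_{(2)}$$
the span of the cycles defined over $K$. It is well defined up to the action of $G$.

\begin{prop}\label{mono}
Suppose that $G$ is a $2$-group. Let $\Omega$ be a $G$-stable set of submodules of $\CH^*(\overline{X}) \otimes \Z_{(2)}$ which is closed under passing to larger submodules. Then, the property $\overline{\CH}(X_K) \in \Omega$ is controlled by a symbol.
\end{prop}
\begin{proof}
For a subgroup $H \subset G$, let $k_H/k$ be the corresponding finite extension. If the absolute Galois group of $K$ has image $H$ in $G$, then $\overline{\CH}(X_K)$ contains $\overline{\CH}(X_{k_H})$ and is contained in the $H$-invariants. The former has finite index in the latter. So, only finitely many submodules occur as $\overline{\CH}(X_K)$. It is therefore enough to control, for each such submodule $\Lambda$, the property that $\overline{\CH}(X_K)$ contains a $G$-translate of $\Lambda$.

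Let $H$ be the pointwise stabiliser of $\Lambda$ and put $l=k_H$. The module $\Lambda$ has finitely many homogeneous generators, and they come from $\CH^*(X_l)_{\Q}$. By Theorem \ref{main}, their simultaneous rationality over extensions of $l$ is controlled by a scheme $S$ over $l(t)$. Regard $S$ as a scheme over $k(t)$. All the factors of $K \otimes_k l$ have $2$-power degree over $K$. Hence, $S_{K(t)}$ is $2$-isotropic if and only if there is a $k$-embedding $l \rightarrow K$ for which these generators are $K$-rational. This is the required property, and we conclude by Theorem \ref{symbol}.
\end{proof}

The hypothesis on $G$ holds for the varieties of totally isotropic subspaces of a quadratic form or of a hermitian form of a quadratic extension $E/k$, and for products of such varieties.

As in \cite{T}, we write $\widetilde{h}$ for the quadratic form associated to a hermitian form $h$ of $E/k$. If $h$ has even dimension, then $\widetilde{h}$ has trivial discriminant. For a quadratic form $q$ of odd dimension or of trivial discriminant, $J(q)$ is the set of those $i$ for which the standard generator $z_i$ of the Chow ring of a component of the maximal orthogonal Grassmannian is rational modulo $2$ (\cite{V1}).

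\begin{thm}\label{appl}
Let $h$ be an even dimensional hermitian form of $E/k$. Let $X$ and $X'$ be products of projective homogeneous varieties of totally isotropic subspaces of quadratic or hermitian forms over $k$. Then, each of the following properties of $K/k$ is controlled by a symbol:\\
1) $J(\widetilde{h}_K)$ contains a given set, and likewise $J(q_K)$ for $q$ as above;\\
2) the Chow motive of $X_K$ with $\Z/2$-coefficients has a direct summand with a given Poincar\'e polynomial over the separable closure;\\
3) two given direct summands of the Chow motives of $X$ and $X'$ with $\Z/2$-coefficients become isomorphic over $K$.
\end{thm}
\begin{proof}
Property 1) says that certain Galois invariant classes lie in the reduction modulo $2$ of the module of rational cycles. By Rost nilpotence for projective homogeneous varieties (\cite{CGM}, \cite{Br}), rational idempotents and rational isomorphisms over the separable closure lift to $K$. Thus, 2) says that the reduction of $\overline{\CH}((X \times X)_K)$ contains an idempotent with the given Poincar\'e polynomial. Similarly, 3) says that the reduction of $\overline{\CH}((X \times X')_K)$ contains an isomorphism between the two summands and the transpose of its inverse. All these conditions are $G$-stable and persist for larger submodules, so Proposition \ref{mono} applies.
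\end{proof}

There are finitely many possible sets in 1) and polynomials in 2). Hence, finitely many pure symbols, fixed in advance, determine the $J$-invariant and the Poincar\'e polynomials of all motivic summands over every field extension.

We finish with the powers of the fundamental ideal. This case has a short direct proof, which does not need the results of section $3$.

\begin{prop}\label{In}
For every even dimensional quadratic form $q$ over $k$ and every $n \geq 2$, the property $q_K \in I^n(K)$ is controlled by a symbol. The same holds for the property $\gamma_K=0$, for every class $\gamma \in H^{n-1}(k,\Z/2)$.
\end{prop}
\begin{proof}
Let $i \geq 0$ be minimal such that $\dim q-2i<2^n$, and let $Y$ be the variety of totally isotropic subspaces of $q$ of dimension $i$. It is smooth and geometrically integral. We claim that $q_K \in I^n(K)$ if and only if $q$ is hyperbolic over $K(Y)$.

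One implication is the Arason--Pfister Hauptsatz. Conversely, suppose that $q_{K(Y)}$ is hyperbolic. By specialisation, $q$ is hyperbolic over every extension of $K$ over which $Y$ has a rational point. So, over no extension of $K$ has the anisotropic part of $q$ a dimension strictly between $0$ and $2^n$. This means that $q_K$ has Knebusch degree at least $n$, which is equivalent to $q_K \in I^n(K)$ by \cite{OVV} (see also \cite[Section 40]{EKM}).

Let $Z$ be the scheme of Lagrangian subspaces of $q$. By Springer's theorem, it is $2$-isotropic over a field exactly when $q$ is hyperbolic over that field. Choose a separating transcendence basis $t$ of $k(Y)$, so that $K(Y)=k(Y) \otimes_{k(t)} K(t)$. By Lemma \ref{weil}, the property $q_K \in I^n(K)$ is controlled by $R_{k(Y)/k(t)}(Z_{k(Y)})$, hence by a symbol.

The last statement follows from the isomorphism $I^{n-1}/I^n \cong H^{n-1}(-,\Z/2)$ of \cite{OVV}, by choosing $q \in I^{n-1}(k)$ with invariant $\gamma$.
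\end{proof}

The variables cannot be removed from the symbol in Proposition \ref{In}. Indeed, a biquaternion division algebra is not split by a quadratic extension, nor by the function field of any Pfister quadric, since a non-zero Brauer class killed by one of these has index $2$. Whether they can be removed from the scheme is the question left open in the introduction.

\footnotesize{
}

\end{document}
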